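\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gain}{gain}

\title{A tight analysis of the greedy algorithm for Test Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case approximation ratio of the standard greedy algorithm for the Minimum Test Set problem, up to a lower-order term. On $n$ items the ratio is $\rho\ln n\pm O(\ln\ln n)$, where
\[
\rho=1+\frac{H_{10}-2}{20}=\frac{52741}{50400}=1.04644\ldots
\]
and $H_{10}$ is the tenth harmonic number. The best previous bounds, from 2007, placed the leading constant between $1.00046$ and $1.1354$. The lower bound holds for every tie-breaking rule, on instances that have fewer tests than items.
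\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{Minimum Test Set} (also called Test Cover) consists of $n$ \emph{items} and a collection of sets of items, called \emph{tests}. A test \emph{separates} two items if it contains exactly one of them. A \emph{test set} is a subcollection in which every pair of items is separated by some test. The goal is to find a smallest test set, assuming that one exists. The problem is NP-hard~\cite{GJ}, and models identification tasks in diagnosis, fault detection and biology~\cite{MS,DB,BDK}.

The standard algorithm treats the problem as Set Cover, with the pairs of items as the elements. It repeatedly chooses a test that separates the largest number of pairs not yet separated. We call this the \emph{greedy algorithm}. The Set Cover analysis of Johnson~\cite{Johnson} and Lov\'asz~\cite{Lovasz} bounds its approximation ratio by $1+\ln\binom n2\approx 2\ln n$. Moret and Shapiro~\cite{MS} studied the algorithm in 1985, and its ratio is known to be $\Theta(\log n)$; see also De Bontridder et al.~\cite{DB}.

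Berman, DasGupta and Kao~\cite{BDK} determined the approximability of the problem itself. They gave a different algorithm, based on entropy, with ratio $1+\ln n$. They also showed that ratio $(1-\epsilon)\ln n$ is impossible in polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. This left the leading constant of the greedy algorithm somewhere between 1 and 2.

Cui and Liu~\cite{CL} lowered the upper bound to $1.5$. Cui~\cite{Cui} lowered it to $1.1354$ and proved a lower bound of $1.0004609$. So the constant is neither 1 nor 2. To our knowledge these bounds have not been improved.

\smallskip

Our main result (Corollary~\ref{cor:main}) closes the gap. Writing $H_j=\sum_{h=1}^j1/h$, the constant is
\[
\rho \;=\; 1+\max_{j\ge 1}\frac{H_j-2}{2j}\;=\;1+\frac{H_{10}-2}{20}\;=\;\frac{52741}{50400}.
\]
Section~\ref{sec:upper} proves the upper bound, in a form that also depends on the optimum. Section~\ref{sec:lower} constructs matching instances. Their optimum is about $n^{1/10}$.

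\section{Preliminaries}\label{sec:prelim}

Given the tests chosen so far, the \emph{gain} of a set $T$ of items, written $\gain(T)$, is the number of unseparated pairs that $T$ separates.

Fix an instance with $n\ge3$ items and an optimal test set $\{T_1,\dots,T_k\}$. The \emph{signature} of an item $u$ is the set $\{i: u\in T_i\}$. The $n$ signatures are distinct, so $k\ge\log_2n$. Adding the optimal tests one at a time strictly refines the partition of the items at each step, so $k<n$.

\begin{definition}[distance]
The \emph{distance} between two items is the number of optimal tests that separate them. Equivalently, it is the size of the symmetric difference of their signatures.
\end{definition}

Fix $\ell=1+\log_2n$ and $K=(k+1)\ell^2$. For $j\ge1$ let $N_j=n\ell K^{j-1}$.

\begin{lemma}\label{lem:close}
For each integer $j\ge 1$, at most $N_j$ pairs of items have distance less than $2j$.
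\end{lemma}

This is an edge-isoperimetric inequality for powers of the hypercube, and bounds of this form are known~\cite{RR}. The appendix has a short proof.

Let $\gamma=(H_{10}-2)/20=2341/50400$, so that $\rho=1+\gamma$. For real $x>0$ define
\[
\psi(x)=\sum_{j=1}^{\lceil x\rceil}\frac{\min(1,\,x-j+1)}{2j}.
\]
This is the piecewise-linear function with $\psi(j)=H_j/2$ at each integer $j$.

\begin{lemma}\label{lem:psi}
For all $x>0$, $\psi(x)\le 1+\gamma x$, with equality at $x=10$.
\end{lemma}

This calculation is also in the appendix.

\begin{table}[t]
\centering\small
\begin{tabular}{r@{ -- }l@{\qquad}r@{ -- }l}
$n$ & number of items & $k$ & size of an optimal test set\\
$P$ & number of unseparated pairs & $N_j$ & bound on pairs at distance $<2j$\\
$\ell$ & $1+\log_2 n$ & $K$ & $(k+1)\ell^2$\\
$\gamma$ & $(H_{10}-2)/20$ & $\psi$ & linear interpolation of $H_j/2$
\end{tabular}
\caption{Notation}
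\end{table}

\section{Upper bound}\label{sec:upper}

For Set Cover, each greedy step covers at least a $1/k$ fraction of the remaining elements. Applying this until $k$ elements remain, and then charging one step to each of them, gives the folklore ratio $1+\ln(N/k)$ on $N$ elements (see, e.g.,~\cite[\S3]{Young}). We use that argument once the number of unseparated pairs is nearly linear in $n$. Before then, Lemma~\ref{lem:close} forces faster progress. This overall plan follows Cui~\cite{Cui}.

\begin{theorem}[upper bound]\label{thm:upper}
Let $x=\ln n/\ln K$. The number of tests that the greedy algorithm chooses, divided by $k$, is at most
\[
\ln(n/k)+\psi(x)\ln K+O(\ln\ln n)\;\le\;\rho\ln n+O(\ln\ln n).
\]
\end{theorem}

\begin{proof}
Consider an iteration that reduces the number of unseparated pairs from $P$ to $P'$. The gains of the $k$ optimal tests sum to the total distance of the $P$ unseparated pairs. This total is at least $P$. By Lemma~\ref{lem:close} it is also at least $2j(P-N_j)$ for every $j\ge 1$. The chosen test has gain at least a $1/k$ fraction of the total, so
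\begin{align}
P'&\le e^{-1/k}P, \label{eq:slow}\\
P'-N_j&\le e^{-2j/k}(P-N_j)\qquad\text{whenever }P>N_j. \label{eq:fast}
\end{align}

For $j\ge1$, let \emph{phase $j$} consist of the iterations that start with $2N_j<P\le 2N_{j+1}$. If phase $j$ is not empty then $N_j<n^2$, so $K^{j-1}<n$ and $j\le\lceil x\rceil$. At the start of the phase,
\[
\frac{P}{N_j}\;\le\;\min\Big(2K,\ \frac{n}{K^{j-1}}\Big)\;\le\;2K^{\min(1,\,x-j+1)}.
\]
At the start of its last iteration we still have $P-N_j>N_j$. So, by~\eqref{eq:fast}, the number of iterations in phase $j$ is at most
\[
1+\frac{k}{2j}\big(\ln 2+\min(1,\,x-j+1)\ln K\big).
\]
Since $x\le\log_2n$, we have $\lceil x\rceil\le k$ and $\lceil x\rceil\le\ell$. Summing over $j$, the number of iterations in all phases is at most
\[
k\big(1+H_{\lceil x\rceil}+\psi(x)\ln K\big)=k\big(\psi(x)\ln K+O(\ln\ln n)\big).
\]

Every other iteration starts with $P\le 2N_1=2n\ell$. By~\eqref{eq:slow}, at most $1+k\ln(2n\ell/k)$ of these start with $P>k$. Each iteration separates a new pair, so at most $k$ start with $P\le k$. Adding the three counts gives the first bound in the theorem.

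By Lemma~\ref{lem:psi},
\[
\psi(x)\ln K\le\ln K+\gamma\ln n=\ln k+\gamma\ln n+O(\ln\ln n),
\]
which gives the second.
\end{proof}

\section{Lower bound}\label{sec:lower}

This section shows that all phases of the preceding analysis can be tight on a single instance.

\begin{theorem}[lower bound]\label{thm:lower}
Fix an integer $J\ge3$. For every sufficiently large $n$ there is an instance with $n$ items and $O(n^{1/J}\ln n)$ tests on which the greedy algorithm, however it breaks ties, has approximation ratio at least
\[
\Big(1+\frac{H_J-2}{2J}\Big)\ln n-O(\ln\ln n).
\]
\end{theorem}

Taking $J=10$ and applying Theorem~\ref{thm:upper} gives the main result.

\begin{corollary}\label{cor:main}
The worst-case approximation ratio of the greedy algorithm for Test Set on $n$ items is $\frac{52741}{50400}\ln n\pm O(\ln\ln n)$.
\end{corollary}

Here is the idea. The instance has $m\approx n^{1/J}$ \emph{basic tests}, which form most of a good solution. The items fall into groups $G_J,\dots,G_0$. For $j\ge1$, group $G_j$ contributes about $nm^j$ pairs, and each basic test separates about a $2j/m$ fraction of them. We add \emph{decoy} tests that do slightly better on one group at a time. The decoys for $G_j$ leave some of its pairs behind, and those pairs would eventually make the basic tests attractive. To prevent this, each decoy for $G_{j-1}$ also imitates, on $G_j$ alone, the basic test that is currently best there.

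The rest of the section proves Theorem~\ref{thm:lower}. Hidden constants may depend on $J$, and $n$ is assumed to be large.

\paragraph{Items.}
Let $m$ be the largest multiple of $J!$ with $m^J\ln^2m\le n$, so $n=\Theta(m^J\ln^2m)$. Let $b=\lceil\log_2n\rceil=O(\ln m)$ and $\epsilon=1/\ln m$.

For $0\le j\le J$, group $G_j$ consists of $C_j$ disjoint \emph{blocks} of $s_j$ items each, where
\[
s_0=2,\qquad s_j=(m/j)^j\quad(1\le j\le J),\qquad
C_j=m^{J-j}\quad(0\le j<J),\qquad C_J=b+1.
\]
Thus $|G_j|=\Theta(m^J)$ for $j<J$, and $|G_J|=\Theta(m^J\ln m)$. The groups are disjoint and have fewer than $n$ items in all. Bring the total to $n$ with padding items, each forming a block of its own.

\paragraph{Separators and basic tests.}
Give the blocks distinct labels in $\{0,1\}^b$, using the zero vector and the $b$ unit vectors for the blocks of $G_J$. For $1\le i\le b$, the $i$th \emph{separator} is the test containing the items whose block label has a 1 in position $i$.

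The \emph{basic tests} $B_1,\dots,B_m$ contain no padding items, and are defined on each group as follows.
\begin{itemize}
\item For $j\ge1$, let $q=m/j$. Identify each block of $G_j$ with $\mathbb Z_q^{\,j}$, and identify the index set $\{1,\dots,m\}$ with $\{1,\dots,j\}\times\mathbb Z_q$. The basic test with index $(i,z)$ contains the items whose $i$th coordinate is $z$.
\item In each block of $G_0$, mark one of the two items. The marked item of the $c$th block belongs to the test $B_v$ with $v\equiv c\pmod m$. The other item belongs to no basic test.
\end{itemize}
The separators separate items in different blocks, and the basic tests separate items in the same block. So the optimum is at most $m+b$.

\paragraph{An order on each group.}
For $j\ge1$, order each block of $G_j$ by listing the cosets of the subgroup generated by $(1,\dots,1)$, one coset after another. Each coset has $q=m/j$ items, and exactly one of them lies in any given basic test. For $j=1$ the block is a single coset, and we order the $c$th block as $c+1,c+2,\dots,c+m$ modulo $m$.

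\begin{observation}\label{obs:even}
Let $j\ge1$ and let $r$ be an integer with $s_j/\sqrt m\le r\le s_j$. Among the items in the last $r$ positions of the blocks of $G_j$, each basic test contains at most $(1+O(m^{-1/2}))\,jC_jr/m$.
\end{observation}

\begin{proof}
For $j\ge2$ it contains at most $r/q+1$ from each block, and $q/r\le\sqrt m/q^{j-1}=O(m^{-1/2})$. For $j=1$ it contains exactly $C_1/m$ items in each position, because $m$ divides $C_1$.
\end{proof}

The \emph{list} of $G_j$, for $j\ge1$, has the first item of every block, then the second item of every block, and so on, always visiting the blocks in the same order. The list of $G_0$ has just the marked items, in block order.

\paragraph{Decoys.}
The remaining tests are the \emph{decoys}. We define them one at a time, in \emph{stages} $j=J,J-1,\dots,0$. Stage $j$ cuts consecutive \emph{runs} from the front of the list of $G_j$. The \emph{remainder} is the part of the list not yet cut, and $R$ denotes its current length.
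\begin{itemize}
\item For $j\ge1$: while $R\ge |G_j|(\ln m)/\sqrt m$, cut a run of length $a=\lceil(1+\epsilon)jR/m\rceil$.
\item For $j=0$: while $R\ge m$, cut a run of length $a=\lceil R/m\rceil+1$.
\end{itemize}
Each run yields one decoy. In stage $J$ the decoy is the run itself. In stage $j<J$ it is the union of the run and $B_v\cap G_{j+1}$, where $v$ maximizes $\gain(B_v\cap G_{j+1})$. Here the gain is computed as if the separators and all earlier decoys had been chosen. This completes the instance.

\begin{lemma}\label{lem:count}
Each stage $j\ge1$ has at least $\frac m{2j}(\ln m-O(\ln\ln m))$ decoys. Stage $0$ has at least $m((J-1)\ln m-O(1))$. In particular, every stage has more than $m$ decoys. The total number of decoys is $O(m\ln m)$.
\end{lemma}

\begin{proof}
In stage $j\ge1$ we have $R\ge m^2$ whenever a run is cut. So each cut multiplies $R$ by at least $1-(1+\epsilon)j/m-1/m^2\ge e^{-(1+2\epsilon)j/m}$. The stage lasts until $R$ has shrunk by a factor of $\sqrt m/\ln m$, so the number of cuts is at least
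\[
\frac{m}{(1+2\epsilon)j}\,\ln\frac{\sqrt m}{\ln m}\;=\;\frac m{2j}\big(\ln m-O(\ln\ln m)\big).
\]

In stage 0 we have $a\le(R+2m)/m$, so each cut multiplies $R+2m$ by at least $1-1/m\ge e^{-1/(m-1)}$. This quantity starts above $m^J$ and ends below $3m$. So there are at least $(m-1)\ln(m^{J-1}/3)$ cuts.

In every stage each cut multiplies $R$ by at most $1-1/m$, which gives the last claim.
\end{proof}

\begin{observation}\label{obs:clean}
For $j<J$, the separators and the decoys up to the $m$th one of stage $j$ together separate all pairs in $G_{j+1}$.
\end{observation}

\begin{proof}
As long as $G_{j+1}$ has an unseparated pair, some set $B_v\cap G_{j+1}$ has positive gain. So the next decoy uses an index $v$ not used before in this stage. Once all $m$ indices have been used, no such pair remains.
\end{proof}

\begin{lemma}\label{lem:fooled}
The greedy algorithm chooses every decoy, however it breaks ties.
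\end{lemma}

\begin{proof}
By construction, each basic test or decoy $T$ has no padding items and satisfies
\begin{equation}\label{eq:sparse}
|T\cap G_i|=O(|G_i|/m)\qquad(0\le i\le J).
\end{equation}

\emph{The separators come first.}
By~\eqref{eq:sparse}, a basic test or decoy has gain $O(n^2/m)=o(m^{2J})$. Consider the two blocks of $G_J$ labeled by the zero vector and the $i$th unit vector. The $i$th separator separates all $s_J^2=\Theta(m^{2J})$ pairs between them, and no other separator separates any of these pairs. So the first $b$ tests chosen are the separators.

From then on every unseparated pair lies inside a block. Hence $\gain(T)=\sum_i\gain_i(T)$, where $\gain_i(T)$ counts only the pairs in $G_i$.

\smallskip
\emph{The decoys follow in order.}
Let $D$ be a decoy of stage $j$, where either $j\ge1$ or $D$ is one of the first $m$ decoys of stage 0. Suppose that the tests chosen so far are the separators and the decoys before $D$. We show that $\gain(T)<\gain(D)$ for every other unchosen test $T$.

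By Observation~\ref{obs:clean}, the groups $G_i$ with $i\ge j+2$ contribute no gain. If $j<J$, then $T$ either misses $G_{j+1}$ or agrees there with a basic test. So $\gain_{j+1}(T)\le\gain_{j+1}(D)$ by the definition of $D$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{i\le j}\gain_i(T)<\gain_j(D).
\end{equation}

Let $R$ be the length of the remainder just before the run of $D$ is cut, and let $a$ be the length of that run. We have $R=\Omega(m^{J-1/2})$. (In stage 0 this holds because $R+2m\ge m^J(1-1/m)^m$.) As $J\ge3$, it follows that $a\ge m$. Cutting the run thus lowers $R/m$ by at least 1, so every later run in the stage is strictly shorter.

If $j=0$, then $\gain_0(D)=a$. A later decoy has $\gain_0$ equal to its run length, which is less than $a$. A basic test has $\gain_0$ at most $\lceil R/m\rceil<a$. So~\eqref{eq:goal} holds.

Now assume $j\ge1$. Two items in a block of $G_j$ are unseparated exactly when both lie in the remainder or both lie in the same earlier run. Let
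\[
r=\lceil R/C_j\rceil\qquad\text{and}\qquad W=jC_jr^2/m .
\]
Each block has $r$ or $r-1$ items in the remainder, and $r\ge s_j(\ln m)/\sqrt m\ge\sqrt m$. The run of $D$ takes at most $\lceil a/C_j\rceil=O(1+r/m)$ items from each block, and $a\ge(1+\epsilon)jC_j(r-1)/m$. Hence
\begin{equation}\label{eq:decoy}
\gain_j(D)\;\ge\;a\,\big(r-1-\lceil a/C_j\rceil\big)\;\ge\;\big(1+\epsilon-O(m^{-1/2})\big)\,W .
\end{equation}

\emph{Case 1: $T$ is a later decoy of stage $j$.}
Then $T$ misses the groups $G_i$ with $i<j$, and meets $G_j$ in fewer than $a$ items, all in the remainder. A set that takes $y$ of the $r'$ remaining items of a block gains $y(r'-y)$ there. This is the sum of the first $y$ of the increments $r'-1,\,r'-3,\,r'-5,\dots$.

The list visits the blocks with $r'=r$, then those with $r'=r-1$, and repeats in this order. So it meets the increments of all the blocks in non-increasing order, and $\gain_j(D)$ is the sum of the $a$ largest increments. These are positive, since $D$ takes only $O(1+r/m)$ items per block. As $\gain_j(T)$ is a sum of fewer than $a$ increments, \eqref{eq:goal} follows.

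\emph{Case 2: $T$ is a basic test or a decoy of a later stage.}
Then $T$ either misses $G_j$ or agrees there with a basic test. The lower bound on $r$ gives
\begin{equation}\label{eq:small}
C_js_j^2/m^2=O(W/\ln^2m).
\end{equation}
The pairs counted on the left of~\eqref{eq:goal} are of three kinds.
\begin{itemize}
\item \emph{Pairs in the remainder of $G_j$.} Each item there is in fewer than $r$ unseparated pairs. By Observation~\ref{obs:even}, $T$ separates at most $(1+O(m^{-1/2}))W$ of them.
\item \emph{Pairs in an earlier run of $G_j$.} A run has $O(1+s_j/m)=O(s_j/m)$ items in each block. By~\eqref{eq:sparse}, $T$ separates $O(C_js_j^2/m^2)$ of these pairs.
\item \emph{Pairs in $G_i$ with $i<j$.} By~\eqref{eq:sparse}, $T$ separates $O(|G_i|s_i/m)=O(m^{J+j-2})$ of them. This is $O(C_js_j^2/m^2)$, because $C_js_j^2=\Omega(m^{J+j})$.
\end{itemize}
By~\eqref{eq:small}, the total is at most $(1+O(1/\ln^2m))W$. Since $\epsilon=1/\ln m$, comparing with~\eqref{eq:decoy} proves~\eqref{eq:goal}.

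\smallskip
\emph{The rest of stage 0.}
By induction, the algorithm chooses the decoys in order through the $m$th one of stage 0. By Observation~\ref{obs:clean}, all pairs that are then unseparated lie in $G_0$.

Consider any later iteration at which no basic test has been chosen and some decoy is unchosen. Let $D$ be the earliest unchosen decoy, and let $R$ be the length of the remainder from which its run was cut. The runs are disjoint, so $\gain(D)=\lceil R/m\rceil+1$. All unseparated pairs lie in the last $R$ blocks of $G_0$, so each basic test has gain at most $\lceil R/m\rceil$. The algorithm therefore chooses a decoy. This continues until none is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:count} the instance has $O(m\ln m)=O(n^{1/J}\ln n)$ tests. By Lemmas~\ref{lem:count} and~\ref{lem:fooled}, the number that the algorithm chooses is at least
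\[
m\big((J-1+H_J/2)\ln m-O(\ln\ln m)\big).
\]
The optimum is at most $m+b=m+O(\ln m)$. Dividing, and using $\ln m=(\ln n)/J-O(\ln\ln n)$, gives the theorem.
\end{proof}

\section{The constant comes from a tradeoff}\label{sec:intuition}

This section explains informally why the number 10 appears. Suppose that the optimum is $k=n^{1/J}$, and measure time in units of $k\ln n$ iterations.

While the number of unseparated pairs falls from $nk^j$ to $nk^{j-1}$, a typical such pair has distance at least $2j$. This stretch takes time at most $1/(2jJ)$. The stretches for $j=J,\dots,1$ together take time $H_J/(2J)$. The last stretch, from $n$ pairs down to $k$, takes time $1-1/J$. The total is $1+(H_J-2)/(2J)$:
\[
\begin{array}{c|ccccccc}
J & 3 & 4 & 5 & 9 & 10 & 11 & 20\\ \hline
\text{total} & 0.9722 & 1.0104 & 1.0283 & 1.04605 & 1.04645 & 1.04636 & 1.0399
\end{array}
\]
A larger optimum allows more close pairs, which lengthens the early stretches. It also shortens the last stretch. The sum of the two effects peaks at $J=10$.

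\section{Conclusion}\label{sec:conclusion}

We close by relating the proofs to earlier ones and listing two questions.

\paragraph{Comparison to previous works.}
The idea of counting the pairs that few optimal tests separate, and deducing that the greedy algorithm starts quickly, is from~\cite{CL,Cui}. Our upper bound uses the isoperimetric bound in Lemma~\ref{lem:close} for this count. That bound grows by a factor of about $k$ only when the distance grows by two, which produces the rates $2,4,6,\dots$ in~\eqref{eq:fast}.

Stage 0 of the lower bound is essentially the classical bad example for greedy Set Cover~\cite{Johnson}. The other stages realize each of the rates $2J,\dots,4,2$ for as long as the upper bound allows, up to lower-order terms. Letting each decoy imitate a basic test on the preceding group is what joins the stages without a loss in the constant.

\paragraph{Open problems.}
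Corollary~\ref{cor:main} leaves an additive uncertainty of $O(\ln\ln n)$. What is the second-order term? For Set Cover, Slav\'{\i}k~\cite{Slavik} determined it exactly.

In Test Set with redundancy, each pair must be separated by at least $d$ chosen tests. What is the leading constant of the corresponding greedy algorithm for fixed $d\ge2$?

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
We use down-compression, as in Kleitman~\cite{Kleitman} and Rashtchian and Raynaud~\cite{RR}. Let $\mathcal X$ be the family of the $n$ signatures. Call two distinct sets \emph{close} if their symmetric difference has size at most $t=2j-1$.

To \emph{compress} $\mathcal X$ at $i\in\{1,\dots,k\}$, replace each $X\in\mathcal X$ by $X\setminus\{i\}$, unless that set is already in $\mathcal X$. This preserves $|\mathcal X|$. We claim that it does not decrease the number of close pairs.

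For a set $U$ not containing $i$, let $F_U=\{Z\subseteq\{i\}:U\cup Z\in\mathcal X\}$. Compression preserves each $|F_U|$, and afterwards every non-empty $F_U$ contains $\emptyset$. The number of close pairs that differ only at $i$ is unchanged. For $U\ne V$, the number of close pairs $\{U\cup Z,\,V\cup Z'\}$ with $Z\in F_U$ and $Z'\in F_V$ is
\[
\begin{cases}
|F_U|\,|F_V| & \text{if } |U\triangle V|<t,\\
|F_U\cap F_V| & \text{if } |U\triangle V|=t,\\
0 & \text{if } |U\triangle V|>t.
\end{cases}
\]
Only the middle value can change. It becomes $\min(|F_U|,|F_V|)$, which is as large as possible. This proves the claim.

Each compression that changes $\mathcal X$ reduces the total size of its members. So we may assume that $\mathcal X$ is closed under taking subsets. Then each $X\in\mathcal X$ has $2^{|X|}\le n$, that is, $|X|+1\le\ell$.

Name each close pair $\{X,Y\}$ so that $|Y\setminus X|\le|X\setminus Y|$. Then $|Y\setminus X|\le j-1$ and $|X\setminus Y|\le 2j-1$. A set of size $p$ has at most $(p+1)^h$ subsets of size at most $h$. So there are $n$ choices for $X$, at most $(k+1)^{j-1}$ for $Y\setminus X$, and at most $\ell^{2j-1}$ for $X\setminus Y$. The product is $N_j$.
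\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
On the interval $(j-1,j)$ the continuous function $\psi$ has slope $1/(2j)$. Since $H_{10}=7381/2520$, we have $\gamma=2341/50400$, which lies strictly between $1/22$ and $1/20$. So $\psi(x)-\gamma x$ increases up to $x=10$ and decreases after that. Its value at $x=10$ is $H_{10}/2-(H_{10}-2)/2=1$.
\end{proof}

\end{document}
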